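\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma]{lemma}
\declaretheorem[name=Corollary]{corollary}
\declaretheorem[name=Definition]{definition}

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{Shortest Submodular Cycles by the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an undirected $n$-vertex graph with a nonnegative monotone submodular cost function given by an oracle. Fomin, Golovach, Korhonen, Lokshtanov, and Stamoulis [SODA 2023] proved that a cycle whose cost is within a factor $1+\varepsilon$ of the minimum can be found in time $n^{\Oh(\log 1/\varepsilon)}$.

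We give a short proof of this theorem, based on a different algorithm: list the $n^{\Oh(\log 1/\varepsilon)}$ cheapest paths of $G$, choose two of them with the same ends whose union is cheapest, and output any cycle in that union. The analysis uses the pigeonhole principle once and submodularity once. It needs no constant-factor approximation as a subroutine, no recursion, and no modified cost functions.
\end{abstract}

\section{Introduction}\label{sec:intro}

A submodular function can be minimized in polynomial time~\cite{GLS81}, but this usually stops being true once the solution must have a prescribed shape in a graph. For instance, Goel, Karande, Tripathi, and Wang~\cite{GKTW09} showed that under monotone submodular costs, polynomially many oracle queries do not suffice to approximate the cheapest $(s,t)$-path, spanning tree, or perfect matching within any constant factor.

Fomin, Golovach, Korhonen, Lokshtanov, and Stamoulis~\cite{FGKLS23} found that cycles in undirected graphs are an exception. Write $\opt$ for the minimum cost of a cycle. The purpose of this paper is to give a simpler proof of their main theorem.

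\begin{restatable}[Fomin et al.]{theorem}{thmmain}\label{thm:main}
Let $G$ be an $n$-vertex graph that has a cycle, let $f\colon 2^{V(G)}\to\mathbb{R}_{\geq 0}$ be a monotone submodular function given by an oracle, and let $\varepsilon>0$. Then a cycle $C$ of $G$ with $f(C)\leq(1+\varepsilon)\cdot\opt$ can be computed deterministically in time $n^{\Oh(\log 1/\varepsilon)}$.
\end{restatable}

The exponent is optimal up to a constant factor~\cite[Corollary~2]{FGKLS23}.

The only earlier proof that we know of is the original one~\cite[Section~3]{FGKLS23}, which has three stages.
\begin{itemize}
\item A variant of Dijkstra's algorithm is run from every vertex. Its labels are shown to be the true minimum path costs until the explored ball contains a cycle. This yields a $2$-approximation and a family of induced trees.
\item The paths leaving these trees are shown to include a segment of an optimal cycle of cost at least $\opt/2$.
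\item The algorithm branches on this segment $P$ and recurses with the function $X\mapsto f(X\cup V(P))-f(P)$. An induction shows that each level of recursion halves the error.
\end{itemize}

We replace the three stages by one counting statement, Lemma~\ref{lem:twins}. It implies that if a prefix-closed family of paths, each of cost at most $\opt$, exceeds a size bound of $n^{\Oh(\log 1/\varepsilon)}$, then two of its paths have the same ends and a union of cost at most $(1+\varepsilon)\cdot\opt$. So it is enough to list paths in order of cost. Either the list gets all the way around an optimal cycle, or it fills up with paths of cost at most $\opt$ and the lemma applies.

Several ideas behind the proof are not new. Halving a cost gap $\log 1/\varepsilon$ times is the idea of Fomin et al.; here it serves to count paths and plays no part in the algorithm. They also remark that, for the special case of hedge costs, a polynomial bound on the number of minimal partial solutions would give an algorithm by enumeration~\cite[Section~6]{FGKLS23}. Growing paths cheapest first goes back to Dijkstra~\cite{Dijkstra59}, and closing a short cycle with two short paths is classical, see Itai and Rodeh~\cite{IR78}. Finally, the case $k=1$ of Lemma~\ref{lem:twins} is the familiar fact that a path shorter than half the girth is determined by its ends. For additive costs, this fact is a standard tool for counting near-minimum cycles; see Subramanian~\cite{Subramanian95} for the counting bound, and Geelen~\cite{Geelen26} and Streit~\cite{Streit26} for recent uses of the fact.

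Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:ptas} contains the proof, and Section~\ref{sec:concl} closes with two questions. The proof does not rely on any of the cited results.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a finite simple undirected graph with $n$ vertices and at least one cycle. A \emph{path} is a sequence of distinct vertices in which consecutive vertices are adjacent. We allow the empty path, denoted by $\emptyset$, and write $Pv$ for $P$ followed by the vertex $v$. A \emph{prefix} of $P$ is an initial segment of $P$, possibly $\emptyset$ or $P$ itself. A family of paths is \emph{prefix-closed} if it contains every prefix of each of its members.

\begin{definition}
Two distinct nonempty paths are \emph{twins} if they have the same first vertex and the same last vertex.
\end{definition}

If $P$ and $Q$ are twins, then the graph $P\cup Q$ contains a cycle, because a forest has at most one path from one given vertex to another.

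The cost function $f\colon 2^{V(G)}\to\mathbb{R}_{\geq0}$ is \emph{monotone}, meaning that $f(X)\leq f(Y)$ whenever $X\subseteq Y$, and \emph{submodular}, meaning that $f(X\cup Y)+f(X\cap Y)\leq f(X)+f(Y)$ for all $X,Y$. We do not assume $f(\emptyset)=0$. The \emph{cost} $f(H)$ of a path or subgraph $H$ is the value of $f$ on its vertex set. Together, the two properties give
\begin{equation}\label{eq:sub}
f(P\cup Q)\leq f(P)+f(Q)-f(S)\qquad\text{for every common prefix $S$ of $P$ and $Q$.}
\end{equation}
Shortcutting a cycle along a chord does not increase its cost, so it makes no difference whether cycles are required to be induced.

As in~\cite{FGKLS23}, oracle calls and arithmetic operations on reals take unit time. Logarithms are binary, and for $\varepsilon>1/2$ the bound $n^{\Oh(\log 1/\varepsilon)}$ is read as $n^{\Oh(1)}$.

\section{PTAS by listing the cheapest paths}\label{sec:ptas}

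By~\eqref{eq:sub}, twins have a cheap union when a common prefix accounts for most of their cost. We first show that a large family of cheap paths always contains twins with a cheap union.

\begin{lemma}\label{lem:twins}
Let $k\geq1$ be an integer, let $\lambda\geq0$, and let $\cP$ be a prefix-closed family of more than $(n^2+1)^k$ paths, each of cost at most $(1-2^{-k})\lambda$. Then $\cP$ contains twins $P,Q$ with $f(P\cup Q)\leq\lambda$.
\end{lemma}

\begin{proof}
Put $t_i=(1-2^{-i})\lambda$ for $0\leq i\leq k$. Let $\cP_0$ consist of the empty path alone, and for $1\leq i\leq k$ let
\[
\cP_i=\cP_0\cup\{P\in\cP\colon f(P)\leq t_i\}.
\]
Since $|\cP_0|=1$ and $|\cP_k|>(n^2+1)^k$, there is an $i\geq 1$ with $|\cP_i|>(n^2+1)|\cP_{i-1}|$, and hence $|\cP_i\setminus\cP_{i-1}|>n^2|\cP_{i-1}|$.

Label each path $P\in\cP_i\setminus\cP_{i-1}$ by the triple $(R,x,y)$, where $R$ is the longest prefix of $P$ that lies in $\cP_{i-1}$, $x$ is the next vertex of $P$, and $y$ is the last vertex of $P$. There are at most $n^2|\cP_{i-1}|$ labels, so two distinct paths $P$ and $Q$ receive the same label $(R,x,y)$. Both begin with $Rx$ and end in $y$, so they are twins.

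The prefix $Rx$ lies in $\cP$ but not in $\cP_{i-1}$, so $f(Rx)\geq t_{i-1}$; for $i=1$ this holds because $t_0=0$. By~\eqref{eq:sub},
\[
f(P\cup Q)\leq f(P)+f(Q)-f(Rx)\leq 2t_i-t_{i-1}=\lambda.\qedhere
\]
\end{proof}

We now recall Theorem~\ref{thm:main} and deduce it from the lemma.

\thmmain*

\begin{proof}
Set $k=\lceil\log(1+1/\varepsilon)\rceil$ and $N=(n^2+1)^k$, and run Algorithm~\ref{alg:main}. In it, a \emph{candidate} is a path $Pv\notin\cP$ with $P\in\cP$, and ties are broken arbitrarily.

\medskip
\begin{algorithm}[H]
\KwIn{A graph $G$, an oracle for $f$, and an integer $N$.}
\KwResult{A cycle of $G$.}
let $\cP$ consist of the empty path\;
\For{$N$ rounds}{
add a cheapest candidate to $\cP$, if there is one\;
}
choose twins $P,Q\in\cP$ minimizing $f(P\cup Q)$\;
\Return any cycle in $P\cup Q$\;
\caption{$\textsc{Cheapest-Twins}(G,f,N)$}\label{alg:main}
\end{algorithm}
\medskip

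For correctness, put $\lambda=(1+\varepsilon)\cdot\opt$. By monotonicity, it suffices to show that the final family $\cP$ contains twins whose union costs at most $\lambda$. Let $v_1v_2\cdots v_\ell$ be an optimal cycle. The paths $v_1v_2\cdots v_\ell$ and $v_1v_\ell$ are twins whose union costs $\opt$, so we are done if both lie in $\cP$.

Suppose that one of them is never added. In every round, its shortest prefix outside $\cP$ is a candidate of cost at most $\opt$, so every round adds a path of cost at most $\opt$. Counting the empty path, $\cP$ therefore ends up with $N+1$ paths, all of cost at most $\opt$, and it is prefix-closed by construction. The choice of $k$ gives $1-2^{-k}\geq 1/(1+\varepsilon)$, so $\opt\leq(1-2^{-k})\lambda$. Lemma~\ref{lem:twins} now provides the required twins.

As for the running time, each of the $N$ rounds compares at most $nN$ candidates, and at most $N^2$ pairs are examined at the end. The total is $(nN)^{\Oh(1)}=n^{\Oh(\log 1/\varepsilon)}$.
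\end{proof}

Fomin et al.\ derive from Theorem~\ref{thm:main} an exact algorithm for integer costs, a PTAS for cuts in planar multigraphs, and a PTAS for costs on edges~\cite[Corollaries~1, 3, and~4]{FGKLS23}. These derivations use only the statement of the theorem, so they apply unchanged. Lemma~\ref{lem:twins} also has a purely combinatorial consequence.

\begin{corollary}\label{cor:count}
For every integer $k\geq1$, at most $(n^2+1)^k$ paths of $G$ cost less than $(1-2^{-k})\cdot\opt$.
\end{corollary}

\begin{proof}
These paths form a finite prefix-closed family, which we may assume to be nonempty. Write its maximum cost as $(1-2^{-k})\lambda$, so that $0\leq\lambda<\opt$. The union of any twins contains a cycle and thus costs more than $\lambda$. The bound follows from Lemma~\ref{lem:twins}.
\end{proof}

\section{Conclusion}\label{sec:concl}

Under monotone submodular costs, a $(1+\varepsilon)$-approximate shortest cycle lies in the union of two of the $n^{\Oh(\log 1/\varepsilon)}$ cheapest paths. Monotonicity lets us list these paths, and submodularity enters only in the last line of the proof of Lemma~\ref{lem:twins}.

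Two questions are not addressed by this argument. The first, asked in~\cite{FGKLS23}, is whether a cycle with the fewest colors in a colored graph can be found in polynomial time. The second is whether the argument has a counterpart for cuts with monotone submodular edge costs. For planar graphs one can pass to the dual, but for general graphs we do not know what should take the place of paths and their prefixes.

\end{document}
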